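\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\DPP}{\mathsf{DPP}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Var}{Var}

\title{Dimension-free curvature bounds and optimal rates\\ for determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunel, Moitra, Rigollet and Urschel showed that the Fisher information of a discrete determinantal point process is invertible exactly when its kernel is irreducible. We prove a quantitative form of this theorem. When the spectrum of the correlation kernel stays away from $0$ and $1$, we determine the asymptotic variance of every entry of the maximum likelihood estimator (MLE) up to constants that do not depend on the dimension $N$. We also determine the strong concavity constant of the expected log-likelihood up to a power of its logarithm. Both are governed by sums over weighted paths. With no assumption on the kernel, we show that products along cycles are Lipschitz functions of the distribution. As a result, the known rate $n^{-1/6}$ for reducible kernels improves to the optimal $n^{-1/4}$, and the MLE attains the entrywise minimax risk, which is $n^{-1/(2N)}$ up to universal constants.
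\end{abstract}

\section{Introduction}

A determinantal point process (DPP) on a set of $N$ items is a random subset whose inclusion probabilities are the principal minors of a symmetric matrix. These processes originate in physics \cite{Mac75} and are a standard model of diversity in machine learning \cite{KT12}. In applications the matrix must be learned from $n$ independent observations, typically by maximum likelihood.

The statistical theory of this estimator began with Brunel, Moitra, Rigollet and Urschel \cite{BMRU17}. Their main theorem \cite[Theorem 8]{BMRU17} identifies the null space of the Hessian of the expected log-likelihood, and shows that it is trivial if and only if the kernel is irreducible. They deduce asymptotic normality in that case and obtain the rate $n^{-1/6}$ otherwise. They also give a tridiagonal example in which the curvature is exponentially small in $N$. This leaves open the size of the variance for a general irreducible kernel, and the true rate for a reducible one.

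Later work has mostly gone in other directions. Hu and Shi \cite{HS23} prove almost sure consistency and a Berry--Esseen bound. Maximizing the likelihood is NP-hard \cite{GJWX22}, and the conjecture of \cite{BMRU17} on critical points is false \cite{FSZ23}. Baraud \cite{Bar26} estimates the distribution, and hence the principal minors, at the rate $N\sqrt{\log n/n}$. The closest results on recovering the kernel are those of Urschel, Brunel, Moitra and Rigollet \cite{UBMR17}; see also \cite{BU24}. They analyze a moment estimator in terms of cycles, assuming a known lower bound on the nonzero entries.

We answer both questions. Our main result (Theorem~\ref{thm:main}) implies that each diagonal entry of the inverse Fisher information is comparable to the reciprocal of the corresponding entry of the Fisher information, with constants that depend only on the distance from the spectrum to $\{0,1\}$. Thus, in any dimension, not knowing the other entries of the kernel costs only a constant factor in the variance of a given one. These entries of the Fisher information are described by sums over paths (Proposition~\ref{prop:paths}). Our second result (Theorem~\ref{thm:cycles}) is global and holds for all kernels, including those with eigenvalues $0$ or $1$. It gives the optimal pointwise and uniform rates (Theorems~\ref{thm:rates} and~\ref{thm:minimax}).

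Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:geometry} contains the results on the expected log-likelihood, and Section~\ref{sec:mle} their statistical consequences. Section~\ref{sec:open} says what remains open. The proofs are in Section~\ref{sec:proofs}.

\subsubsection*{Notation.}
Let $N\ge2$ and $[N]=\{1,\dots,N\}$. For a matrix $A$ and $J\subset[N]$, $A_J$ is the principal submatrix indexed by $J$, padded with zeros when needed, and $\bar J=[N]\setminus J$. The operator, Frobenius and entrywise maximum norms are $\|A\|$, $\|A\|_F$ and $|A|_\infty$. The matrix $E^{ij}$ has ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. The letter $H$ always denotes a symmetric matrix.

A \emph{path} $P=(i_0,\dots,i_m)$ is a sequence of distinct indices. We set $|P|=m$ and $A[P]=A_{i_0i_1}\cdots A_{i_{m-1}i_m}$. A \emph{cycle} $\Gamma=(i_1,\dots,i_m)$ is a sequence of $m\ge1$ distinct indices, with $|\Gamma|=m$ and $A[\Gamma]=A_{i_1i_2}\cdots A_{i_mi_1}$. Cycles of length one and two give $A_{ii}$ and $A_{ij}^2$.

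\section{Determinantal point processes and their kernels}\label{sec:prelim}

\subsection{Definitions}
For $0\le\lambda<1/2$, let $\cK_\lambda$ be the set of symmetric $N\times N$ matrices with spectrum in $[\lambda,1-\lambda]$. For $K\in\cK_0$, we write $Z\sim\DPP(K)$ if $\PP[J\subset Z]=\det K_J$ for all $J\subset[N]$. Equivalently \cite{KT12},
\begin{equation}\label{eq:pmf}
p_J(K):=\PP[Z=J]=|\det(K-I_{\bar J})|.
\end{equation}
The model of \cite{BMRU17} is the union of the sets $\cK_\lambda$ with $\lambda>0$, parametrized by $L=K(I-K)^{-1}$. We work with the correlation kernel $K$ and indicate how the results transfer to $L$.

\subsection{Identifiability}
Let $\cD$ be the set of diagonal matrices with diagonal entries $\pm1$. The distribution determines $K$ only up to the maps $K\mapsto DKD$, $D\in\cD$. We therefore use the losses
\[
\ell(K,K')=\min_{D\in\cD}\|DKD-K'\|_F,\qquad \ell_\infty(K,K')=\min_{D\in\cD}|DKD-K'|_\infty .
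\]
The graph of $K$ has an edge $\{i,j\}$ whenever $i\ne j$ and $K_{ij}\neq0$. For the true kernel $K^*$, we write $d(i,j)$ for the graph distance and $i\sim j$ if $d(i,j)<\infty$. The connected components are the \emph{blocks} of $K^*$, and $K^*$ is \emph{irreducible} if there is only one.

\section{Geometry of the expected log-likelihood}\label{sec:geometry}

\subsection{Definitions}
The expected log-likelihood is $\Psi(K)=\sum_Jp_J(K^*)\log p_J(K)$. If $K^*\in\cK_\lambda$ with $\lambda>0$, the Fisher information is the quadratic form
\[
\cI(H)=-\mathrm d^2\Psi(K^*)(H,H)=\E\Big[\Tr\big((K^*-I_{\bar Z})^{-1}H\big)^2\Big],\qquad Z\sim\DPP(K^*).
\]
In the parameter $L$, the Fisher information is $H\mapsto\cI((I-K^*)H(I-K^*))$. We set
\[
\gamma_{ij}=\cI(E^{ij}).
\]
This is the information about $K^*_{ij}$ when all other entries are known.

\subsection{Curvature at the maximum}

\begin{theorem}\label{thm:main}
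Let $0<\lambda<1/2$. There is a constant $C$, depending only on $\lambda$, such that for all $N$, all $K^*\in\cK_\lambda$ and all $H$,
\begin{align}
\max_{i,j}\ \gamma_{ij}H_{ij}^2&\le C\,\cI(H),\label{eq:main1}\\
\sum_{i,j:\,\gamma_{ij}>0}\frac{\gamma_{ij}H_{ij}^2}{\log^7(2+1/\gamma_{ij})}&\le C\,\cI(H).\label{eq:main2}
\end{align}
\end{theorem}

Taking $H=E^{ij}$ shows that the weights in \eqref{eq:main1} are optimal up to the constant, for every kernel and every entry. They have the following combinatorial description.

\begin{proposition}\label{prop:paths}
Let $K^*\in\cK_\lambda$ with $\lambda>0$. There are $c,C>0$, depending only on $\lambda$, such that $c\le\gamma_{ii}\le C$ and, for $i\ne j$,
\[
\sum_{P}c^{|P|}K^*[P]^2\le\gamma_{ij}\le\sum_{P}C^{|P|}K^*[P]^2,
\]
where $P$ ranges over the paths from $i$ to $j$. Moreover, $\sum_j\gamma_{ij}\le C$ and $\gamma_{ij}\le C(1-2\lambda)^{2d(i,j)}$.
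\end{proposition}

In particular, $\gamma_{ij}>0$ if and only if $i\sim j$. So $\cI(H)=0$ if and only if $H_{ij}=0$ whenever $i\sim j$, which is \cite[Theorem 8]{BMRU17}. For an irreducible kernel, put $\gamma=\min_{i,j}\gamma_{ij}$. Then \eqref{eq:main2} locates the strong concavity constant:
\begin{equation}\label{eq:least}
\frac{\gamma}{C\log^7(2+1/\gamma)}\le\min_{\|H\|_F=1}\cI(H)\le\gamma .
\end{equation}
The same holds in the parameter $L$, with other constants depending on $\lambda$.

The constant in Theorem~\ref{thm:main} must depend on $\lambda$. For $N=2$, take $K^*_{11}=K^*_{22}=1/2$ and $K^*_{12}=1/2-\lambda$. Then $\gamma_{11}\ge1/(4\lambda)$, while $\cI(H)\le8$ for $H=\Diag(1,-1)$.

\subsection{Global behavior}
Let $\delta(K,K')$ be the total variation distance between $\DPP(K)$ and $\DPP(K')$.

\begin{theorem}\label{thm:cycles}
There is a universal constant $\kappa\ge1$ such that, for all $K,K'\in\cK_0$ and every cycle $\Gamma$,
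\[
|K[\Gamma]-K'[\Gamma]|\le\kappa^{|\Gamma|}\,\delta(K,K').
\]
Conversely, $\delta(K,K')\le C_N\max_\Gamma|K[\Gamma]-K'[\Gamma]|$, where $C_N$ depends only on $N$.
\end{theorem}

By Pinsker's inequality, $\Psi(K^*)-\Psi(K)\ge2\kappa^{-2|\Gamma|}(K[\Gamma]-K^*[\Gamma])^2$ for all kernels and all cycles. The cycle may have chords, and the entries may be arbitrarily small. Cycles of length two account for the quartic decay of $\Psi$ in the null directions of the Hessian, found in \cite[Theorem 10]{BMRU17}.

\section{Maximum likelihood estimation}\label{sec:mle}

Let $Z_1,\dots,Z_n$ be independent with law $\DPP(K^*)$. The MLE $\hat K$ is any measurable maximizer of $\prod_rp_{Z_r}(K)$ over the compact set $\cK_0$. If $K^*\in\cK_\lambda$ with $\lambda>0$, then with probability tending to one both $\emptyset$ and $[N]$ are observed. On that event $\hat K$ has spectrum in $(0,1)$, and $\hat L=\hat K(I-\hat K)^{-1}$ is the MLE of \cite{BMRU17}.

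Suppose first that $K^*\in\cK_\lambda$ is irreducible, with $\lambda>0$. Let $\tilde K$ be a matrix of the form $D\hat KD$ closest to $K^*$. By \cite[Theorem 15]{BMRU17} and the delta method, $\sqrt n(\tilde K-K^*)$ converges in distribution to a centered Gaussian symmetric matrix $\Xi$ whose covariance is the inverse of $\cI$.

\begin{theorem}\label{thm:variance}
In this setting, with $C$ depending only on $\lambda$,
\[
\frac1{\gamma_{ij}}\le\Var\Xi_{ij}\le\frac C{\gamma_{ij}}\quad\text{for all }i,j,
\qquad
\sum_{i,j}\frac1{\gamma_{ij}}\le\lim_{n\to\infty}n\,\E\,\ell(\hat K,K^*)^2\le C\sum_{i,j}\frac1{\gamma_{ij}} .
\]
\end{theorem}

The Gaussian limit for $L$ is $(I-K^*)^{-1}\Xi(I-K^*)^{-1}$, so its mean squared Frobenius norm has the same order. By Proposition~\ref{prop:paths}, this order is always at least $N^3$, and it is at least exponential in the diameter of the graph. If the nonzero entries are bounded away from zero, then $\Var\Xi_{ij}=e^{\Theta(d(i,j))}$ for distant $i$ and $j$. The curse of dimensionality in the tridiagonal example of \cite{BMRU17} is therefore shared by every kernel in $\cK_\lambda$ whose diameter is large compared with $\log N$.

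We turn to arbitrary kernels.

\begin{theorem}\label{thm:rates}
Let $K^*\in\cK_0$, and let $\alpha$ be the smallest modulus of its nonzero off-diagonal entries ($\alpha=1$ if there are none).
\begin{enumerate}
\item[(i)] There is a random $\hat D\in\cD$ such that $\tilde K=\hat D\hat K\hat D$ satisfies, for all $n\ge1$ and a universal $C$,
\[
\E\max_{i\sim j}|\tilde K_{ij}-K^*_{ij}|\le(C/\alpha)^Nn^{-1/2},\qquad
\E\max_{i\not\sim j}|\tilde K_{ij}|\le C\,2^{N/4}n^{-1/4}.
\]
\item[(ii)] Suppose that $K^*\in\cK_\lambda$ with $\lambda>0$, and that $i\not\sim j$. Then $\liminf_n\PP[|\hat K_{ij}|\ge n^{-1/4}]>0$. Moreover, there is $c>0$ such that, for large $n$, every estimator has $\ell_\infty$-risk at least $cn^{-1/4}$ at $K^*$ or at $K^*+n^{-1/4}E^{ij}$.
\end{enumerate}
\end{theorem}

When $\lambda>0$, the same rates hold in probability for $\hat L$. This replaces $n^{-1/6}$ in \cite[Theorem 16]{BMRU17} by the exact rate. The rate $n^{-1/2}$ inside the blocks is also stated there. The argument given for it identifies the blocks of $\hat L$ with blockwise MLEs, which needs justification when $\hat L$ is not block diagonal. We do not use that step.

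The first bound in (i) deteriorates as $\alpha\to0$, and the uniform rate is indeed much slower.

\begin{theorem}\label{thm:minimax}
There are universal constants $c,C>0$ such that, for all $N\ge2$ and $n\ge1$,
\[
c\,n^{-\frac1{2N}}\le\inf_{\check K}\sup_{K^*\in\cK_{1/4}}\E\,\ell_\infty(\check K,K^*)\le\sup_{K^*\in\cK_0}\E\,\ell_\infty(\hat K,K^*)\le C\,n^{-\frac1{2N}},
\]
where the infimum is over all estimators.
\end{theorem}

The lower bound uses the pair of signed cycles introduced in \cite{UBMR17}. The new part is the upper bound, which needs no assumption on the entries.

\section{Conclusion and open problems}\label{sec:open}

We have found the order of the asymptotic variance of the MLE and its optimal pointwise and uniform rates. The estimate \eqref{eq:least} falls short of being sharp by a logarithmic factor, whose exponent we did not optimize. We expect that this factor is not needed, but we have not proved it.

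\begin{conjecture}
For $K^*\in\cK_\lambda$ with $\lambda>0$, the forms $\cI(H)$ and $\sum_{i,j}\gamma_{ij}H_{ij}^2$ are comparable, with constants depending only on $\lambda$.
\end{conjecture}

We also leave open the optimal dependence on $\lambda$ in Theorem~\ref{thm:main}, and on $N$ and $\alpha$ in Theorem~\ref{thm:rates}(i).

\section{Proofs}\label{sec:proofs}

Theorem~\ref{thm:main} is proved in three steps. The Fisher information controls a sum of squares of local quantities indexed by sets of at most three items (Lemma~\ref{lem:bessel}). Two summations by parts bound $H_{ij}$ in terms of these quantities (Lemma~\ref{lem:inversion}). Deleting items at random makes the two estimates compatible, and it changes $\gamma_{ij}$ only by a constant factor (Lemma~\ref{lem:deletion}).

\subsection{Sign variables and Schur complements}\label{sec:signs}

In Sections~\ref{sec:signs}--\ref{sec:proofmain}, $A$ is symmetric with $\|A\|\le\rho<1$, and the symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\rho$. The case of interest is $A=2K^*-I$ and $\rho=1-2\lambda$. For $\sigma\in\{\pm1\}^N$, put $Q=A+\Diag(\sigma)$ and
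\[
\PP_A(\sigma)=2^{-N}|\det Q|=2^{-N}\det(I+\Diag(\sigma)A).
\]
By \eqref{eq:pmf}, this is the law of the signs that indicate membership in $Z\sim\DPP((I+A)/2)$. Expanding the determinant gives
\begin{equation}\label{eq:moments}
\E\prod_{k\in S}\sigma_k=\det A_S .
\end{equation}
In particular, $\sigma_R$ has law $\PP_{A_R}$ for every $R\subset[N]$. Define
\[
M=Q^{-1},\qquad G=MHM,\qquad f=\Tr(MH),\qquad\cJ(H)=\E f^2,\qquad\omega_{ij}=\E M_{ij}^2 .
\]
The variable $f$ is the score in direction $H$, so $\E f=0$. We have $\cI=4\cJ$ and $\gamma_{ij}\asymp\omega_{ij}$. The same objects for $A_R$ are denoted by $M^R$, $G^R$ and $\omega_{ij}(R)$, and are extended by zero outside $R$. We write $M^{(k)}$ for $M^{[N]\setminus\{k\}}$.

Set $\bar A_{kl}=|A_{kl}|+\mathbf 1_{k=l}$. Since $\|M\|\le1/(1-\rho)$, every row of $A$, $\bar A$ and $M$ has Euclidean norm $\lesssim1$. We use this without further comment.

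\medskip\noindent\emph{Conditioning.}
Let $U=\bar R$ and $B=A_U-A_{U,R}M^RA_{R,U}$. Let $V$ be the $N\times U$ matrix whose rows in $U$ form the identity and whose rows in $R$ form $-M^RA_{R,U}$. Block inversion gives
\begin{equation}\label{eq:schur}
M=M^R+VM_UV^\top,\qquad M_U=(B+\Diag(\sigma_U))^{-1}.
\end{equation}
If $Vu=(z,u)$, then $AVu=(-\Diag(\sigma_R)z,Bu)$. Hence $|z|^2+|Bu|^2\le\rho^2(|z|^2+|u|^2)$, and $\|B\|\le\rho$. By the factorization of $\det Q$, the conditional law of $\sigma_U$ given $\sigma_R$ is $\PP_B$. All statements below therefore apply to marginal and conditional laws, with the same constants.

Take $U=\{k\}$. Then $B\in[-\rho,\rho]$ is a scalar, $\sigma_k=\pm1$ has conditional probability $(1\pm B)/2$, and $M_{kk}=1/(B+\sigma_k)$. So $M_{kk}$ has conditional mean zero, $|M_{kk}|\asymp1$, and
\begin{equation}\label{eq:rankone}
M=M^{(k)}+M_{kk}v_kv_k^\top,\qquad\text{where }v_k=Me_k/M_{kk}\text{ does not depend on }\sigma_k .
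\end{equation}

For a function $F$ of $\sigma$, let $F^{[k]}$ be $F$ evaluated with $\sigma_k$ reversed, and let $\nabla_kF=F-F^{[k]}$. Call $Y\ge0$ \emph{$k$-stable} if $Y^{[k]}\lesssim Y$. The preceding facts give three rules.
\begin{enumerate}
\item[(R1)] For fixed vectors $a$ and $x$, $|(Mx)_k|$ is $k$-stable and $|\nabla_k(a^\top Mx)|\asymp|(Ma)_k(Mx)_k|$.
\item[(R2)] If $Y=c\,(Mx)_k$, where $c$ and $x$ do not depend on $\sigma_k$, then $Y$ has mean zero given the other signs. Hence $|\E[YF]|\le\E|Y\nabla_kF|$ for every $F$.
\item[(R3)] If $Y$ is $k$-stable, then $\E[Y|F^{[k]}|]\lesssim\E[Y|F|]$, and so $\E[Y|\nabla_kF|]\lesssim\E[Y|F|]$.
\end{enumerate}

Poincar\'e inequalities are known for much more general negatively dependent measures \cite{HSa23}. We include a short proof of the one we need, since its first step is used again.

\begin{lemma}\label{lem:poincare}
For every $F$ and $l$, with $\xi=1/(A_{ll}+\sigma_l)$,
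\begin{equation}\label{eq:cov}
|\E[\xi F]|\lesssim\sum_m\bar A_{lm}\,\E|M_{ml}\nabla_mF| .
\end{equation}
Moreover, $\Var F\lesssim\sum_m\E(\nabla_mF)^2$.
\end{lemma}

\begin{proof}
The identity $(QM)_{ll}=1$ reads $\xi=M_{ll}+\xi\sum_{m\ne l}A_{lm}M_{ml}$. Applying (R2) to each term gives \eqref{eq:cov}.

Let $\cF_l$ be generated by $\sigma_1,\dots,\sigma_l$, and let $\xi_l$ be the variable $\xi$ for the conditional law given $\cF_{l-1}$. It is conditionally centered and $|\xi_l|\asymp1$. As $\sigma_l$ takes two values, the $l$th martingale increment of $F$ is an $\cF_{l-1}$-measurable multiple of $\xi_l$. By \eqref{eq:cov} and the Cauchy--Schwarz inequality, its conditional variance is
\[
\asymp\E[\xi_lF\mid\cF_{l-1}]^2\lesssim\sum_m\E[M_{ml}^2(\nabla_mF)^2\mid\cF_{l-1}].
\]
Take expectations and sum over $l$.
\end{proof}

\subsection{Bilinear forms in $M$}

\begin{lemma}\label{lem:vector}
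For all $a,x\in\R^N$, we have $\E(a^\top Mx)^2\asymp\sum_ia_i^2\,\E(Mx)_i^2$.
\end{lemma}

\begin{proof}
Put $y=Mx$, $u=a^\top y$ and $Y=\sum_ia_i^2\E y_i^2$.

\emph{Upper bound.} By \eqref{eq:rankone}, $u-(Ma)_ky_k/M_{kk}$ does not depend on $\sigma_k$. Hence, by (R2),
\[
\E u^2=\sum_ka_k\E[y_ku]=Y+\sum_{k\ne l}a_ka_l\,\E[M_{kl}\,y_k^2/M_{kk}].
\]
For $k\ne l$, (R1) gives $|\nabla_l(y_k^2/M_{kk})|\lesssim|M_{kl}y_l|(|y_k|+|y_k^{[l]}|)+M_{kl}^2y_k^2$. Using (R2) and (R3) at $l$, we get
\[
|\E[M_{kl}\,y_k^2/M_{kk}]|\lesssim\E[M_{kl}^2|y_ky_l|]+\E[|M_{kl}|^3y_k^2].
\]
Since $|M_{kl}y_k|\asymp|\nabla_ky_l|$ and $M_{kl}^2|y_k|$ is $k$-stable, (R3) bounds the second term by a constant times the first. Finally, $\sum_{k,l}M_{kl}^2|a_ky_k||a_ly_l|\lesssim\sum_ka_k^2y_k^2$. Thus $\E u^2\lesssim Y$. Applied to the pair $(x,e_m)$, this gives
\begin{equation}\label{eq:sup}
\E y_m^2\lesssim\sum_kx_k^2\,\E M_{km}^2\lesssim\max_kx_k^2 .
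\end{equation}

\emph{Lower bound.} We reveal the signs one at a time, in the order of Gaussian elimination with pivoting. Before step $r$, let $\cF_{r-1}$ be the history and $U_r$ the set of unrevealed indices. Let $B^r$ and $V^r$ be the corresponding matrices in \eqref{eq:schur}, and put $a^r=(V^r)^\top a$ and $x^r=(V^r)^\top x$. Reveal an index $l_r\in U_r$ that maximizes $|x^r_l|$, and set
\[
s_r=a^r_{l_r},\qquad\tau_r=x^r_{l_r},\qquad\xi_r=1/(B^r_{l_rl_r}+\sigma_{l_r}).
\]
By \eqref{eq:schur}, $u=\sum_r\xi_rs_r\tau_r$. This is a sum of martingale differences, so $\E u^2\asymp\sum_r\E[s_r^2\tau_r^2]$. Also $y_{U_r}=M_{U_r}x^r$. So \eqref{eq:sup} for the conditional law, together with the choice of $l_r$, gives
\begin{equation}\label{eq:pivot}
\E[y_m^2\mid\cF_{r-1}]\lesssim\tau_r^2\qquad(m\in U_r).
\end{equation}
One elimination step gives $a_i^{r+1}=a_i^r-\xi_rB^r_{il_r}s_r$ for $i\in U_{r+1}$. Therefore $a_i=s_q+\sum_{r<q}\xi_rB^r_{il_r}s_r$ when $i=l_q$. Substituting this for one factor $a_i$ in $Y$, we obtain
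\[
Y=\sum_r\E[s_ra_{l_r}y_{l_r}^2]+\sum_r\E\Big[s_r\sum_{i\in U_{r+1}}a_iB^r_{il_r}\,\xi_ry_i^2\Big].
\]
The first sum is $\lesssim(Y\,\E u^2)^{1/2}$, by the Cauchy--Schwarz inequality and \eqref{eq:pivot}. For the second, \eqref{eq:cov}, (R1) and (R3) give
\[
|\E[\xi_ry_i^2\mid\cF_{r-1}]|\lesssim\sum_{m\in U_r}\bar B^r_{l_rm}\,\E\big[|M_{ml_r}M_{im}y_my_i|\bigm|\cF_{r-1}\big].
\]
The second sum is thus at most a constant times
\[
\Big(\E\sum_r\sum_{i,m\in U_r}s_r^2(B^r_{il_r})^2(\bar B^r_{l_rm})^2y_m^2\Big)^{1/2}
\Big(\E\sum_{r,i,m}a_i^2y_i^2M_{im}^2M_{ml_r}^2\Big)^{1/2}.
\]
The first factor is $\lesssim(\E u^2)^{1/2}$ by \eqref{eq:pivot}. The second is $\lesssim Y^{1/2}$, because $l_r$ runs once through $[N]$. Hence $Y\lesssim\E u^2$.
\end{proof}

For $i\ne j$, we have $\sum_{k\ne i}A_{ik}M_{kj}=-Q_{ii}M_{ij}$. Lemma~\ref{lem:vector} therefore yields
\begin{equation}\label{eq:neighbors}
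\sum_{k\ne i}A_{ik}^2\,\omega_{kj}\lesssim\omega_{ij}\qquad(i\ne j).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:paths}}
We know that $\omega_{jj}\asymp1$. For $i\ne j$, \eqref{eq:schur} gives $M_{ij}=-M_{ii}\sum_{k\ne i}A_{ik}M^{(i)}_{kj}$. By Lemma~\ref{lem:vector} on $[N]\setminus\{i\}$,
\[
\omega_{ij}\asymp\sum_{k\ne i}A_{ik}^2\,\omega_{kj}([N]\setminus\{i\}).
\]
Iterating until $j$ is reached, we find
\begin{equation}\label{eq:paths}
\sum_Pc^{|P|}A[P]^2\le\omega_{ij}\le\sum_PC^{|P|}A[P]^2 .
\end{equation}
This proves the path bounds. The bound on $\sum_j\gamma_{ij}$ follows from $\|M\|\lesssim1$. For the last claim, use the Neumann series
\begin{equation}\label{eq:neumann}
M^R=\sum_{q\ge0}\big(-I_R\Diag(\sigma)A\big)^qI_R\Diag(\sigma)
\end{equation}
with $R=[N]$. Its $q$th term has norm at most $\rho^q$, and its $(i,j)$ entry vanishes for $q<d(i,j)$. \qed

\subsection{A Bessel inequality}
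For a symmetric matrix $A$ and distinct $k,l,m$, define
\[
t_{\{k\}}(A)=1,\qquad t_{\{k,l\}}(A)=|A_{kl}|,\qquad t_{\{k,l,m\}}(A)=|A_{kl}A_{lm}|+|A_{lm}A_{mk}|+|A_{mk}A_{kl}| .
\]
Below, $T$ ranges over the sets of one, two or three indices. Let
\[
X_T(R)=\E\big[t_T(M^R)^2\,\|G^R_T\|_F^2\big]\quad\text{if }T\subset R,\qquad X_T(R)=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:bessel}
We have $X_T(R)\lesssim\cJ(H)$ for all $T$ and $R$. If $R$ is obtained from $[N]$ by deleting each $k$ independently with probability $\eta_k$, independently of $\sigma$, then
\begin{equation}\label{eq:bessel}
\E\sum_T\Big(\prod_{k\in T}\eta_k\Big)X_T(R)\lesssim\cJ(H).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:low}
\sum_Tt_T(A)^2\|H_T\|_F^2\lesssim\cJ(H).
\end{equation}
Let $g_k=\sigma_k-A_{kk}$, $g_{kl}=g_kg_l$ and $g_{klm}=g_kg_lg_m+A_{lm}^2g_k+A_{km}^2g_l+A_{kl}^2g_m$. The quantity $\E[fg_T]$ is the derivative at $t=0$ of the mean of $g_T$ under $\PP_{A+tH}$. By \eqref{eq:moments},
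\[
\E[fg_k]=H_{kk},\qquad\E[fg_{kl}]=-2A_{kl}H_{kl},\qquad\E[fg_{klm}]=2(h_1+h_2+h_3),
\]
where $h_1=H_{kl}A_{lm}A_{mk}$, $h_2=A_{kl}H_{lm}A_{mk}$ and $h_3=A_{kl}A_{lm}H_{mk}$.

If $k\in T$ and $|T|\ge2$, then $\nabla_kg_T=2\sigma_k(g_{T\setminus\{k\}}-\E g_{T\setminus\{k\}})$. Lemma~\ref{lem:poincare} and induction on $d\le3$ then give $\Var\sum_{|T|=d}c_Tg_T\lesssim\sum_Tc_T^2$ for all coefficients $c_T$. Choosing $c_T=\E[fg_T]$ and using the Cauchy--Schwarz inequality, we get $\sum_T\E[fg_T]^2\lesssim\cJ(H)$.

Each product of two different $h$'s has the form $(A_{kl}H_{kl})(A_{km}H_{km})A_{lm}^2$, up to a permutation of the indices. The sum of the moduli of these products is $\lesssim\sum_{k\ne l}(A_{kl}H_{kl})^2\lesssim\cJ(H)$. Hence the sum of $h_1^2+h_2^2+h_3^2$ over all triples is $\lesssim\cJ(H)$. Every other term in \eqref{eq:low} is $H_{kk}^2$ or $(A_{kl}H_{kl})^2$, multiplied by squared entries of $A$ whose sum over the remaining indices is at most one. This proves \eqref{eq:low}.

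Now condition on $\sigma_S$ for a fixed set $S$, with $B$ and $V$ as in \eqref{eq:schur}, and let $\dot B=V^\top HV$. Then $f=\Tr(M^SH)+\Tr(M_{\bar S}\dot B)$. The last term is the score of $\PP_B$ in direction $\dot B$, and it has conditional mean zero. So the Fisher information of $\PP_B$ in direction $\dot B$ has expectation at most $\cJ(H)$.

For $T\subset\bar S$, let $W=(B_T+\Diag(\sigma_T))^{-1}$. Then $M^{S\cup T}_T=W$ and $G^{S\cup T}_T=W\dot B_TW$. The cofactor formula gives $|W_{kl}|\lesssim|B_{kl}|+|B_{km}B_{ml}|$ for $T=\{k,l,m\}$, and $|W_{kl}|\lesssim|B_{kl}|$ for $T=\{k,l\}$. Hence $t_T(W)\lesssim t_T(B)$. Applying \eqref{eq:low} to $(B,\dot B)$, we obtain
\[
\sum_{T\subset\bar S}X_T(S\cup T)\lesssim\cJ(H).
\]
The choice $S=R\setminus T$ gives the first claim. For the second, note that $\PP[R=S\cup T]\prod_{k\in T}\eta_k\le\PP[R=S]$ when $T\subset\bar S$, and sum over $S$.
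\end{proof}

\subsection{Recovering one entry of $H$}
Write $X_T=X_T([N])$, and set $\Omega_{jkl}=|G_{kl}M_{kl}|+|G_{ll}|(|M_{kl}|+|M_{kj}|)$.

\begin{lemma}\label{lem:inversion}
For $i\ne j$,
\[
H_{ij}^2\,\omega_{ij}\lesssim\sum_{k,l}\bar A_{ik}^2\bar A_{jl}^2\,\E\Omega_{jkl}^2+\min(\Lambda_{ij},\Lambda'_{ij}),
\]
where, with $\sum^*$ running over distinct $k,l\notin\{i,j\}$,
\[
\Lambda_{ij}={\sum}^*|A_{ik}A_{jl}|\,(X_{\{i,k,l\}}+X_{\{j,k,l\}}),\qquad\Lambda'_{ij}={\sum}^*A_{jl}^2\,X_{\{i,k,l\}} .
\]
\end{lemma}

\begin{proof}
Fix $i\ne j$ and introduce
\[
b_k=M_{ik}M_{kj}/M_{kk},\qquad u_k=|M_{ik}|+|M_{jk}|,\qquad w_{kl}=u_ku_l+(u_k+u_l)|M_{kl}| .
\]
Let $\mu_{kl}$ be the maximum of $|M_{ij}|$ over the values of $\sigma_k$ and $\sigma_l$, the other signs being fixed. By (R1), the quantities $|b_k|$, $|b_k^{[l]}|$ and $|M_{il}M_{lj}|$ are all $\lesssim\mu_{kl}$. Also $u_k^{[l]}\lesssim u_k+u_l|M_{kl}|$ and $u_k\lesssim1$, so $w_{kl}$ is both $k$-stable and $l$-stable. Since $\sum_{k,l}w_{kl}^2\lesssim1$, (R3) gives
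\begin{equation}\label{eq:muw}
\sum_{k,l}\E[\mu_{kl}^2w_{kl}^2]\lesssim\sum_{k,l}\E[M_{ij}^2w_{kl}^2]\lesssim\omega_{ij}.
\end{equation}

\emph{Summation by parts in $k$.} From $H=QMH$ we get $H_{ij}\omega_{ij}=\sum_k\E[Q_{ik}(MH)_{kj}M_{ij}^2]$. In the $k$th term we may replace $M_{ij}^2$ by
\[
\phi_k=M_{ij}^2-(M^{(k)}_{ij})^2=b_k(2M_{ij}-b_k).
\]
For $k\ne i$ this follows from (R2), and for $k=i$ from $M^{(i)}_{ij}=0$. Since $MH=GQ$,
\[
H_{ij}\omega_{ij}=\sum_{k,l}\E[Q_{ik}Q_{jl}G_{kl}\phi_k].
\]
Put $\alpha_{kl}=|M_{ki}M_{il}|$ and $\beta_{kl}=|M_{kj}M_{jl}|$. We claim that
\begin{equation}\label{eq:term}
|\E[Q_{ik}Q_{jl}G_{kl}\phi_k]|\lesssim\bar A_{ik}\bar A_{jl}\,\E\big[\Omega_{jkl}\,\mu_{kl}w_{kl}+|G_{kl}|\alpha_{kl}\beta_{kl}\big],
\end{equation}
and that the last term is needed only when $i,j,k,l$ are distinct. We use repeatedly that
\begin{equation}\label{eq:phi}
|\phi_k|\lesssim|b_k|\mu_{kl}\lesssim u_k|M_{kj}|\mu_{kl}.
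\end{equation}
If $l=j$ or $l=k$, the claim follows from \eqref{eq:phi}, because $w_{kj}\gtrsim u_k$, $w_{kk}\gtrsim u_k$ and $|M_{kk}|\asymp1$.

\emph{Summation by parts in $l$.} Let $l\notin\{j,k\}$, so that $Q_{ik}Q_{jl}$ does not depend on $\sigma_l$. By \eqref{eq:rankone},
\[
G_{kl}=(MHM^{(l)}e_k)_l+G_{ll}M_{kl}/M_{ll}.
\]
Rule (R2) applies to the first term. The left side of \eqref{eq:term} is therefore at most a constant times
\begin{equation}\label{eq:twoterms}
\bar A_{ik}\bar A_{jl}\,\E\big[|G_{ll}M_{kl}\phi_k|+(|G_{kl}|+|G_{ll}M_{kl}|)\,|\nabla_l\phi_k|\big].
\end{equation}
Reversing $\sigma_l$ changes $M_{ik}$ and $M_{kj}$ by $O(u_l|M_{kl}|)$, and $1/M_{kk}$ by $O(M_{kl}^2)$. Hence $|\nabla_lb_k|\lesssim|M_{kl}|w_{kl}$. The identity
\[
\nabla_l\phi_k=2b_k\nabla_lM_{ij}+(\nabla_lb_k)\big(2M_{ij}^{[l]}-b_k-b_k^{[l]}\big)
\]
then gives
\[
|\nabla_l\phi_k|\lesssim\alpha_{kl}\beta_{kl}+|M_{kl}|\mu_{kl}w_{kl}.
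\]
Insert this in \eqref{eq:twoterms}. Both $|\phi_k|$ and $\alpha_{kl}\beta_{kl}$ are $\lesssim u_k|M_{kj}|\mu_{kl}$, and $u_k|M_{kl}|\le w_{kl}$. So every resulting term other than $|G_{kl}|\alpha_{kl}\beta_{kl}$ is $\lesssim\Omega_{jkl}\mu_{kl}w_{kl}$.

It remains to treat coinciding indices. If $k\in\{i,j\}$, then $\alpha_{kl}\beta_{kl}\lesssim|M_{kl}||M_{ij}|u_l$ and $u_l\lesssim w_{kl}$. If $l=i$, then $\alpha_{kl}\beta_{kl}\lesssim|M_{kl}||M_{ij}|u_k$ and $u_k\lesssim w_{kl}$. In both cases $|G_{kl}|\alpha_{kl}\beta_{kl}\lesssim\Omega_{jkl}\mu_{kl}w_{kl}$. This proves the claim.

\emph{Summing the terms.} By \eqref{eq:term}, \eqref{eq:muw} and the Cauchy--Schwarz inequality,
\[
|H_{ij}|\,\omega_{ij}\lesssim\Big(\omega_{ij}\sum_{k,l}\bar A_{ik}^2\bar A_{jl}^2\E\Omega_{jkl}^2\Big)^{1/2}+\Theta,
\qquad\Theta={\sum}^*|A_{ik}A_{jl}|\,\E[|G_{kl}|\alpha_{kl}\beta_{kl}].
\]
It suffices to show that $\Theta^2\lesssim\omega_{ij}\min(\Lambda_{ij},\Lambda'_{ij})$. Note that $\E[G_{kl}^2\alpha_{kl}^2]\le X_{\{i,k,l\}}$ and $\E[G_{kl}^2\beta_{kl}^2]\le X_{\{j,k,l\}}$. First, by \eqref{eq:neighbors},
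\[
\Theta^2\le\Lambda'_{ij}\ \E{\sum}^*A_{ik}^2M_{kj}^2M_{jl}^2\lesssim\Lambda'_{ij}\,\omega_{ij}.
\]
Second, the inequality $\alpha\beta\le(\alpha+\beta)\sqrt{\alpha\beta}$ gives $\Theta^2\le2\Lambda_{ij}\,\E\sum^*|A_{ik}A_{jl}|\alpha_{kl}\beta_{kl}$. The last sum is at most
\[
\Big(\sum_{k\ne i}|A_{ik}M_{kj}||M_{ik}|\Big)\Big(\sum_{l\ne j}|A_{jl}M_{il}||M_{jl}|\Big)
\lesssim\sum_{k\ne i}A_{ik}^2M_{kj}^2+\sum_{l\ne j}A_{jl}^2M_{il}^2 .
\]
Its expectation is $\lesssim\omega_{ij}$, again by \eqref{eq:neighbors}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{lemma}\label{lem:deletion}
Let $i\ne j$ and $\omega_{ij}>0$, and let $R$ be a random set as in Lemma~\ref{lem:bessel}. Then $\E\,\omega_{ij}(R)\gtrsim\omega_{ij}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\eta_i=\eta_j=1/2$, and $\eta_k=(|A_{ik}|+|A_{jk}|)/4$ for all other $k$;
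\item[(b)] $\eta_k=\theta$ for all $k$, where $\theta\le c\log^{-2}(2+1/\omega_{ij})$ and $c>0$ depends only on $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\omega_{ij}$. For $k\in S$, \eqref{eq:rankone} and (R2) give
\[
\omega(S)-\omega(S\setminus\{k\})=\E\big(M^S_{ik}M^S_{kj}/M^S_{kk}\big)^2\ge0 .
\]

(a) Let $S$ contain $i$ and $j$, and drop the superscript $S$. By (R1) and (R3), $\E[M_{ik}^2M_{kj}^2]\lesssim\E|M_{ik}M_{kj}M_{ij}|$. Summing over $k\in S\setminus\{i,j\}$ and using \eqref{eq:neighbors},
\[
\sum_k|A_{ik}|\,\E[M_{ik}^2M_{kj}^2]\lesssim\Big(\E\sum_kA_{ik}^2M_{kj}^2\Big)^{1/2}\Big(\E\,M_{ij}^2\sum_kM_{ik}^2\Big)^{1/2}\lesssim\omega(S).
\]
The same holds with $i$ and $j$ exchanged. For $t\in[0,1]$, let $R_t$ contain $i$ and $j$ and omit each other $k$ independently with probability $t\eta_k\le1/2$. Put $F(t)=\E\,\omega(R_t)$. Then
\[
-F'(t)=\E\sum_{k\in R_t\setminus\{i,j\}}\frac{\eta_k}{1-t\eta_k}\big(\omega(R_t)-\omega(R_t\setminus\{k\})\big)\lesssim F(t).
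\]
Hence $F(1)\gtrsim F(0)=\omega$. Finally, $\E\,\omega(R)=F(1)/4$.

(b) Now put $F(\theta)=\E\,\omega(R)$, so that $0\le F\le F(0)=\omega$ on $[0,1]$. Square the $(i,j)$ entry of \eqref{eq:neumann} and group the terms by their total degree $q$ in $A$. This writes $F=\sum_{q\ge0}F_q$, where $F_q$ is a polynomial in $\theta$ of degree at most $q+2$, and $|F_q|\le(q+1)\rho^q$ on $[0,1]$. So there is a polynomial $\pi$ of degree $d\lesssim\log(2+1/\omega)$ with $|F-\pi|\le\omega/8$ on $[0,1]$. Markov's inequality for polynomials gives $|\pi'|\le2d^2\max_{[0,1]}|\pi|\le3d^2\omega$ on this interval. Thus $F(\theta)\ge\omega/2$ whenever $12d^2\theta\le1$.
\end{proof}

The diagonal entries of $H$ are covered by \eqref{eq:low}, since $\omega_{ii}\asymp1$. For the others, we apply Lemma~\ref{lem:inversion} to the matrix $A_R$. This can be done when $i,j\in R$, and otherwise $\omega_{ij}(R)=0$.

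To prove \eqref{eq:main1}, use the bound with $\Lambda_{ij}$. By the first part of Lemma~\ref{lem:bessel}, $\E\Omega_{jkl}^2\lesssim\cJ(H)$ for every $R$. Hence
\[
H_{ij}^2\,\omega_{ij}(R)\lesssim\cJ(H)+{\sum}^*|A_{ik}A_{jl}|\big(X_{\{i,k,l\}}(R)+X_{\{j,k,l\}}(R)\big).
\]
Choose $R$ as in Lemma~\ref{lem:deletion}(a). Then $|A_{ik}A_{jl}|\le32\eta_i\eta_k\eta_l=32\eta_j\eta_k\eta_l$. By \eqref{eq:bessel}, the right side has expectation $\lesssim\cJ(H)$. The left side has expectation $\gtrsim H_{ij}^2\omega_{ij}$. This proves \eqref{eq:main1}.

To prove \eqref{eq:main2}, use the bound with $\Lambda'_{ij}$ and sum over $i\ne j$. The sums $\sum_i\bar A_{ik}^2$, $\sum_j\bar A_{jl}^2$, $\sum_kM_{kl}^2$ and $\sum_kM_{kj}^2$ are all $\lesssim1$, so
\[
\sum_{i\ne j}H_{ij}^2\,\omega_{ij}(R)\lesssim\sum_TX_T(R).
\]
Let $R_\theta$ be obtained by deleting each index with probability $\theta$. By \eqref{eq:bessel},
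\[
\theta^3\sum_{i\ne j}H_{ij}^2\,\E\,\omega_{ij}(R_\theta)\lesssim\cJ(H).
\]
Multiply by $\theta^{1/2}$ and sum over $\theta=2^{-m}$, $m\ge1$. For each pair with $\omega_{ij}>0$, keep only the largest $\theta$ allowed by Lemma~\ref{lem:deletion}(b). It is of order $\log^{-2}(2+1/\omega_{ij})$, and \eqref{eq:main2} follows. \qed

\subsection{Proof of Theorem~\ref{thm:cycles}}
Write $\delta=\delta(K,K')$. Principal minors are probabilities of events, so $|\det K_S-\det K'_S|\le\delta$ for all $S$. In particular,
\begin{equation}\label{eq:small}
|K_{ii}-K'_{ii}|\le\delta,\qquad|K_{ij}^2-(K'_{ij})^2|\le3\delta .
\end{equation}
Let $m=|\Gamma|\ge3$, and restrict both matrices to the vertices of $\Gamma$. In this proof, $x\preccurlyeq y$ means $x\le C^my$ for a universal $C$. For a polynomial $F$ in $z\in\mathbb C^m$, let $\|F\|$ be its maximum modulus on the torus $|z_1|=\dots=|z_m|=1$. This norm dominates every coefficient.

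We use a classical inequality of Mahler \cite{Mah62}. The geometric mean of $|F|$ on the torus is multiplicative in $F$, and it dominates every coefficient of $F$ when $F$ has degree at most one in each variable. For such polynomials, therefore,
\begin{equation}\label{eq:mahler}
\|F_1\cdots F_r\|\ge2^{-rm}\|F_1\|\cdots\|F_r\| .
\end{equation}

Let $F_{ab}(z)$ be the entries of the adjugate of $K+2\Diag(z)$. They have degree at most one in each variable. Let $\Delta_S(z)$ be the minor of this matrix with the rows and columns in $S$ deleted, and let $\Delta=\Delta_\emptyset$. Primes refer to $K'$. Expanding in principal minors gives $\|\Delta_S\|,\|\Delta'_S\|\le3^m$ and $\|\Delta_S-\Delta'_S\|\le3^m\delta$. For distinct $a,b,c$, Jacobi's formula for the minors of the adjugate gives
\begin{align*}
F_{ab}^2&=\Delta_a\Delta_b-\Delta\Delta_{ab},\\
2F_{ab}F_{bc}F_{ca}&=\Delta^2\Delta_{abc}-\Delta_a\Delta_b\Delta_c+\Delta_aF_{bc}^2+\Delta_bF_{ca}^2+\Delta_cF_{ab}^2 .
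\end{align*}
The first identity is also the basis of the description of principal minors in \cite{AV24}. It follows that
\begin{equation}\label{eq:invariants}
\|F_{ab}^2-(F'_{ab})^2\|\preccurlyeq\delta,\qquad\|F_{ab}F_{bc}F_{ca}-F'_{ab}F'_{bc}F'_{ca}\|\preccurlyeq\delta .
\end{equation}

Next, apply \eqref{eq:paths} with $A=K/2$ and $\rho=1/2$. Here $M_{ab}=2F_{ab}(\sigma)/\Delta(\sigma)$ and $|\Delta(\sigma)|\ge1$. Hence
\begin{equation}\label{eq:pathnorm}
|K[P]|\preccurlyeq\|F_{ab}\|\qquad\text{for every path $P$ from $a$ to $b$.}
\end{equation}

By symmetry, assume that $w:=|K[\Gamma]|\ge|K'[\Gamma]|$. Let $\kappa_0$ be a large universal constant. If $w\le\kappa_0^m\delta$, there is nothing to prove, so assume $w>\kappa_0^m\delta$. Cutting $\Gamma$ into two or three arcs and using \eqref{eq:pathnorm}, we get
\begin{equation}\label{eq:arcs}
w\preccurlyeq\|F_{ab}\|^2,\qquad w\preccurlyeq\Pi:=\|F_{ab}\|\|F_{bc}\|\|F_{ca}\| .
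\end{equation}
For each pair, choose a sign $\varepsilon_{ab}=\varepsilon_{ba}$ with $\|F_{ab}+\varepsilon_{ab}F'_{ab}\|\ge\|F_{ab}\|$. By \eqref{eq:mahler}, \eqref{eq:invariants} and \eqref{eq:arcs},
\begin{equation}\label{eq:close}
\|F_{ab}-\varepsilon_{ab}F'_{ab}\|\preccurlyeq\frac{\delta}{\|F_{ab}\|}\preccurlyeq\frac\delta w\,\|F_{ab}\| .
\end{equation}
For large $\kappa_0$, this also gives $\|F'_{ab}\|\le2\|F_{ab}\|$.

Suppose that $\varepsilon_{ab}\varepsilon_{bc}\varepsilon_{ca}=-1$ for some triple. By \eqref{eq:close}, the sum of $F_{ab}F_{bc}F_{ca}$ and $F'_{ab}F'_{bc}F'_{ca}$ has norm $\preccurlyeq\Pi\delta/w$. By \eqref{eq:invariants} and \eqref{eq:arcs}, so does their difference. Then \eqref{eq:mahler} gives $\Pi\preccurlyeq\Pi\delta/w$, which is impossible for large $\kappa_0$. So the signs multiply to $1$ on every triangle. Triangulating $\Gamma$, we see that they multiply to $1$ along $\Gamma$.

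Finally, let $ab$ be an edge of $\Gamma$. The coefficient of $\prod_{k\ne a,b}z_k$ in $F_{ab}$ is $-2^{m-2}K_{ab}$. Also $w/|K_{ab}|\preccurlyeq\|F_{ab}\|$, by \eqref{eq:pathnorm} for the rest of the cycle. The first inequality in \eqref{eq:close} thus gives
\[
|K_{ab}-\varepsilon_{ab}K'_{ab}|\le r|K_{ab}|,\qquad r=C^m\delta/w,
\]
and $r\le1$ for large $\kappa_0$. Multiplying along $\Gamma$, we conclude that
\[
|K[\Gamma]-K'[\Gamma]|\le w\big((1+r)^m-1\big)\le2^mrw\preccurlyeq\delta .
\]

For the converse, each $p_J(K)$ is a signed sum of principal minors, by inclusion--exclusion. Each principal minor is a signed sum of products of numbers $K[\Gamma]\in[-1,1]$. So $p_J(K)$ is a Lipschitz function of these numbers, with a constant depending only on $N$. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}
Let $\hat p$ be the empirical distribution. Put $\chi^2=\sum_J(\hat p_J-p_J(K^*))^2/p_J(K^*)$, the sum being over the support of $\DPP(K^*)$. By the definition of the MLE,
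\[
\mathsf{KL}(\hat p,p(\hat K))\le\mathsf{KL}(\hat p,p(K^*))\le\chi^2 .
\]
Using Pinsker's inequality twice, we find that $\delta_n=\delta(\hat K,K^*)$ satisfies
\begin{equation}\label{eq:tv}
\delta_n^2\le2\chi^2,\qquad\E\delta_n^2\le2^{N+1}/n .
\end{equation}

We also use a standard fact about signed graphs. If two signings of a graph have the same product along every cycle, then they differ by conjugation by some $D\in\cD$. To see this, match the signs on a spanning forest.

(i) If $i\not\sim j$, then $\hat K_{ij}^2\le3\delta_n$ by \eqref{eq:small}, and the second bound follows from \eqref{eq:tv}. For the first bound, it suffices to find $\hat D$ such that
\begin{equation}\label{eq:inblock}
\max_{i\sim j}|\tilde K_{ij}-K^*_{ij}|\le(C/\alpha)^N\delta_n .
\end{equation}
This is trivial if $\delta_n>(\alpha/3\kappa)^N$, so assume the opposite. On each edge of the graph of $K^*$, \eqref{eq:small} gives $\big||\hat K_{ij}|-|K^*_{ij}|\big|\le3\delta_n/\alpha\le\alpha/2$. On each cycle $\Gamma$ of this graph, $|K^*[\Gamma]|\ge\alpha^{|\Gamma|}>\kappa^{|\Gamma|}\delta_n$. By Theorem~\ref{thm:cycles}, $\hat K[\Gamma]$ and $K^*[\Gamma]$ have the same sign. We can thus choose $\hat D$ so that $\tilde K$ and $K^*$ have the same sign on every edge. This proves \eqref{eq:inblock} on the edges, and \eqref{eq:small} proves it on the diagonal.

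If $i\sim j$ and $K^*_{ij}=0$ with $i\ne j$, take a path $P$ from $i$ to $j$ in the graph and close it into a cycle. Theorem~\ref{thm:cycles} gives $|\hat K_{ij}|(\alpha/2)^{|P|}\le\kappa^{|P|+1}\delta_n$. This completes the proof of \eqref{eq:inblock}.

For the statement on $\hat L$, write $\tilde K=K^*+Y$. Then
\[
\hat D\hat L\hat D-L^*=(I-K^*)^{-1}Y(I-K^*)^{-1}+O(\|Y\|^2).
\]
The linear term maps each block of $Y$ to the same block, invertibly, and the remainder is $O_{\PP}(n^{-1/2})$.

(ii) Let $K_t=K^*+tE^{ij}$. Reversing the signs on the block of $i$ maps $K_t$ to $K_{-t}$. So each $p_J(K_t)$ is an even polynomial in $t$, and the chi-square divergence of $\DPP(K_t)$ from $\DPP(K^*)$ is at most $C't^4$ for small $t$, with $C'$ depending on $K^*$. Also $\ell_\infty(K_t,K^*)=|t|$.

Recall the two-point bound \cite[Theorem 2.2]{Tsy09}: if the chi-square divergence between two laws is at most $a/n$, then every estimator based on $n$ observations has risk at least $c(a)>0$ times the distance between the two parameters, under one of the two laws. With $t=n^{-1/4}$, this gives the second claim.

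For the first claim, take $t=sn^{-1/4}$ with $s^2=1+6\cdot2^{(N+1)/2}$. Under $K_t$, \eqref{eq:small}, \eqref{eq:tv} and Markov's inequality show that the event $\mathcal E=\{|\hat K_{ij}|\ge n^{-1/4}\}$ has probability at least $3/4$. By the Cauchy--Schwarz inequality,
\[
9/16\le\PP_{K_t}[\mathcal E]^2\le(1+C't^4)^n\,\PP_{K^*}[\mathcal E]\le e^{C's^4}\,\PP_{K^*}[\mathcal E]
\]
for all large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:variance}}
The covariance of $\Xi$ is the inverse of $\cI$, so $\Var\Xi_{ij}=\sup_{H\ne0}H_{ij}^2/\cI(H)$. The choice $H=E^{ij}$ gives the lower bound, and \eqref{eq:main1} gives the upper bound. By \eqref{eq:inblock} and \eqref{eq:tv}, $n\,\ell(\hat K,K^*)^2$ is at most $n\chi^2$ times a constant depending on $K^*$. The variables $n\chi^2$ have bounded second moments. So $n\,\ell(\hat K,K^*)^2$ is uniformly integrable, and its mean converges to $\E\|\Xi\|_F^2=\sum_{i,j}\Var\Xi_{ij}$. \qed

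\subsection{Proof of Theorem~\ref{thm:minimax}}
Let $K,K'\in\cK_0$, $\delta=\delta(K,K')$ and $\tau=\kappa\delta^{1/N}$. Consider the graph of the pairs $i\ne j$ for which both $|K_{ij}|$ and $|K'_{ij}|$ exceed $\tau$. If $K[\Gamma]$ and $K'[\Gamma]$ had opposite signs on a cycle of this graph, they would differ by more than $\tau^{|\Gamma|}\ge\kappa^{|\Gamma|}\delta$. This contradicts Theorem~\ref{thm:cycles}.

After conjugating by some $D\in\cD$, the two matrices therefore have the same signs on this graph. By \eqref{eq:small}, their entries then differ by at most $\sqrt{3\delta}$ on this graph and on the diagonal, and by at most $2\tau+\sqrt{3\delta}$ elsewhere. Hence
\[
\ell_\infty(K,K')\le(2\kappa+\sqrt3)\,\delta(K,K')^{1/N}.
\]
By \eqref{eq:tv} and Jensen's inequality, $\E\delta_n^{1/N}\le2n^{-1/(2N)}$. This proves the upper bound.

For the lower bound, let $\varepsilon=n^{-1/(2N)}/8$, and suppose first that $N\ge3$. Following \cite{UBMR17}, let $K^\pm$ have diagonal entries $1/2$, entries $\varepsilon$ on the pairs $\{k,k+1\}$, entry $\pm\varepsilon$ on the pair $\{1,N\}$, and zeros elsewhere. Then $K^\pm\in\cK_{1/4}$ and $\ell_\infty(K^+,K^-)=2\varepsilon$.

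The matrices $A^\pm=2K^\pm-I$ have the same proper principal minors, and their determinants differ by $4(2\varepsilon)^N$ in modulus. So the densities $\det(I+\Diag(\sigma)A^\pm)$ with respect to the uniform law differ by this amount at every point. Both densities are at least $2^{-N}$. The chi-square divergence is thus at most $16(8\varepsilon^2)^N\le1/n$, and the two-point bound concludes the proof.

For $N=2$, compare the kernels with diagonal entries $1/2$ and off-diagonal entry $0$ or $\varepsilon$. Their distance is $\varepsilon$, and the chi-square divergence is $16\varepsilon^4\le1/n$. \qed

\end{document}
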